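\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[headings]{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\def\epsilon{\varepsilon}
\def\phi{\varphi}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ret}{Ret}
\newcommand{\Zt}{\mathbb Z/2\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}

\title[Full irreducibility in uniformly polynomial time]{Detecting fully irreducible automorphisms in uniformly polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kapovich showed that, in each fixed rank $N$, full irreducibility of $\phi\in\Out(F_N)$ can be tested in time polynomial in the lengths of the images of the generators, hence exponential in the word length of $\phi$. We give a single algorithm for all ranks whose running time is polynomial in $N$ and the word length together. It remains polynomial when the images of the generators are given by straight-line programs.

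For a fully irreducible input, the algorithm also decides whether $\phi$ is atoroidal and computes its stretch factor. The main new ingredient is a uniform recurrence estimate for the attracting lamination in an arbitrary free basis.
\end{abstract}

\maketitle

\section{Introduction}

Let $F_N$ be the free group with basis $A=\{a_1,\dots,a_N\}$, where $N\ge2$. An element $\phi\in\Out(F_N)$ is \emph{fully irreducible} if no nontrivial proper free factor of $F_N$ has a $\phi$-periodic conjugacy class. These elements correspond to the pseudo-Anosov elements of a mapping class group. For example, they are exactly the loxodromic isometries of the free factor complex \cite{BF14}.

Kapovich \cite{Ka14} proved that full irreducibility is decidable. Other algorithms were given by Clay, Mangahas and Pettet \cite{CMP} and by Feighn and Handel \cite{FH}. The best complexity bound known to us is due to Kapovich \cite{Ka19}, and uses Bell's analysis of the Bestvina--Handel algorithm in the appendix to that paper. For fixed $N$, it is polynomial in $|\Phi|_A:=\max_i|\Phi(a_i)|$, where $\Phi\in\Aut(F_N)$ represents $\phi$. The degree of the polynomial grows with $N$, and the bound is exponential in the word length of $\phi$.

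More is known for surfaces. The Nielsen--Thurston type of a mapping class can be found in time polynomial in its word length, by Bell and Webb \cite{BW} (see also \cite{MSTY}), and Baroni \cite{Bar} obtained a bound that is also polynomial in the complexity of the surface. We prove the corresponding uniform statement for free groups.

\begin{thm}\label{thm:A}
There is a deterministic algorithm which takes $N\ge2$ and $\phi\in\Out(F_N)$ and decides whether $\phi$ is fully irreducible. In each of the following settings its running time is $(N+n)^{O(1)}$, with an absolute implied constant.
\begin{enumerate}
\item The element $\phi$ is given by a word of length $n$ in the Nielsen generators.
\item The element $\phi$ is given by a topological representative whose edge images have total length $n$.
\item The element $\phi$ is given by straight-line programs of total size $n$ for $\Phi(a_1),\dots,\Phi(a_N)$, where $\Phi$ is an automorphism representing $\phi$.
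\end{enumerate}
If $\phi$ is fully irreducible, then within the same time bound the algorithm decides whether $\phi$ is atoroidal and computes the minimal polynomial of its stretch factor.
\end{thm}

In particular, for fixed $N$ and any finite generating set of $\Out(F_N)$, the exponential bound of \cite[Theorem 1.1(3)]{Ka19} becomes polynomial. We have not tried to optimize the exponent. When its answer is negative, the algorithm does not exhibit a periodic free factor.

Train tracks appear in our proofs, but the algorithm never computes one. It works with the attracting lamination of $\phi$, written in the given basis. This is made possible by the following estimate, which is part of Theorem~\ref{thm:unif}.

\begin{thm}\label{thm:B}
There is an absolute constant $c$ with the following property. Let $\Phi\in\Aut(F_N)$ represent a fully irreducible element, and let $v,w$ be nonempty words over $A^{\pm1}$ read along leaves of its attracting lamination. If $|w|\ge|\Phi|_A^{cN^2}|v|$, then $w$ contains $v$ or $v^{-1}$.
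\end{thm}

In a train track graph an estimate of this kind is elementary. The difficulty is that we have no a priori bound on the distance from the basis $A$ to such a graph. We get around this with a folding argument, Proposition~\ref{prop:back}.

The algorithm extracts a long leaf word $u$ from a compressed iterate of $\Phi$. It then tries to write a power of $\phi$ as a substitution on the return words to $u$. If $\phi$ is fully irreducible, one of polynomially many attempts succeeds (Section~\ref{sec:find}). From any successful attempt we read off the ways in which leaves can be asymptotic (Section~\ref{sec:sub}). A computation in homology mod $2$ then decides full irreducibility, by a criterion proved in Section~\ref{sec:chain}.

Several of the ideas come from earlier work. Schleimer \cite{Sch} introduced straight-line programs into the study of $\Aut(F_N)$. Kapovich \cite{Ka26} recently applied them to primitivity; he leaves open whether compressed primitivity is decidable in polynomial time for $N\ge3$, and we do not need such a test. Substitutions on return words and linear recurrence are due to Durand \cite{Dur} and to Durand, Host and Skau \cite{DHS}. The fact that connectivity of Whitehead-type graphs makes return words generate the free group appears, for subshifts, in \cite{Ber}. Finding asymptotic leaves by cancelling common prefixes follows Barge and Diamond \cite{BD}; see also \cite{CE}. The use of homology mod $2$ is modelled on the test for primitive atoroidality in \cite[Section 13]{FH}, which is also used in \cite{Ka19}.

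\section{Background}\label{sec:b}

We write $F=F_N$ and $i_g(x)=gxg^{-1}$. An element of $F$ is \emph{even} if it is trivial in $H_1(F;\Zt)$. A \emph{tree} is the universal cover of a finite marked graph without vertices of degree one, with its action of $F$ and with all edges of length $1$. The Cayley tree of $(F,A)$ is denoted by $T$, and $\|g\|$ is the translation length of $g$ in $T$. Segments in trees are nontrivial reduced edge-paths, unoriented unless stated otherwise. A \emph{line} is an unordered pair of distinct points of $\partial F$. It is realized in every tree, and $\Aut(F)$ acts on the set of lines.

We need the following form of bounded cancellation; compare \cite[Lemma 3.1]{BFH97}.

\begin{lem}\label{lem:bc}
Let $h$ be a lift to universal covers of a homotopy equivalence of finite graphs which sends the edges to nontrivial reduced edge-paths of total length $V$. If $x\in[p,q]$, where $p,q$ are points or ends, then $h(x)$ is within $V$ of $[h(p),h(q)]$. The image of the median of three points is within $V$ of the median of their images. For a single Stallings fold of two edges, both statements hold with $1$ in place of $V$.
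\end{lem}

\begin{proof}
After subdivision, the map factors as at most $V$ folds followed by an immersion. Each fold is a homotopy equivalence, so the two folded edges have distinct terminal vertices, and the fibers of the lifted fold have diameter at most $2$. The projection of the image of $x$ to the geodesic between the images of $p,q$ has preimages in both $[p,x]$ and $[x,q]$. This gives the constant $1$, and constants add under composition. Finally, the distance from a point to a median is the largest of its distances to the three sides.
\end{proof}

\begin{defn}[Laminations and return groups]
A \emph{lamination} $\Lambda$ is a nonempty closed $F$-invariant set of lines, called \emph{leaves}. A \emph{leaf segment} in a tree is a segment of a leaf, and a \emph{leaf word} is the label of an oriented leaf segment in $T$. The \emph{return group} of a leaf segment $\sigma$ is
\[
\Ret(\sigma)=\langle g\in F:\ \sigma\text{ and }g\sigma\text{ lie on a common leaf}\,\rangle .
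\]
\begin{enumerate}
\item $\Lambda$ is \emph{minimal} if every leaf contains a translate of every leaf segment $\sigma$. By compactness, every sufficiently long leaf segment then contains a translate of $\sigma$.
\item $\Lambda$ is \emph{spanning} if every return group maps onto $H_1(F;\Zt)$.
\item $\Lambda$ \emph{attracts} $g\in F$ under $\Psi\in\Aut(F)$ if, for each leaf segment $\sigma$, the axis of $\Psi^j(g)$ contains a translate of $\sigma$ for all large $j$.
\item $\Lambda$ is \emph{$K$-recurrent} in a given tree if, for all $t\ge1$, every leaf segment of length at least $Kt$ contains a translate of every leaf segment of length $t$.
\end{enumerate}
\end{defn}

Given a segment $\sigma$ of a leaf in one tree, there is a segment $\sigma'$ of the same leaf in any other tree such that all lines containing $\sigma'$ contain $\sigma$. In particular $\Ret(\sigma')\le\Ret(\sigma)$. Hence (1)--(3) do not depend on the tree.

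\begin{lem}\label{lem:lam}
Let $\Lambda$ be minimal and spanning.
\begin{enumerate}
\item Leaves have trivial stabilizers. The leaf segments in any one axis have bounded length.
\item Suppose that $\Lambda$ is $K$-recurrent in some tree, and that $\sigma\subset\sigma'$ are leaf segments there with $|\sigma'|\ge3K^2|\sigma|$. Then the elements $g$ with $g\sigma\subset\sigma'$ generate $\Ret(\sigma)$.
\item If $\Lambda$ is $K$-recurrent in $T$, then a leaf word with period $d$ has length less than $2Kd$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If a leaf is an axis, then by minimality every leaf segment lies in a translate of it. Distinct translates of an axis have bounded overlap, so long segments have cyclic return groups. This is impossible since $N\ge2$. An axis containing arbitrarily long leaf segments would be a leaf, since $\Lambda$ is closed.

(2) The group $\Ret(\sigma)$ is generated by those $g$ for which $\sigma,g\sigma$ are consecutive translates along a leaf. The convex hull of $\sigma\cup g\sigma$, with its two end edges removed, contains no translate of $\sigma$. So the hull has length at most $K|\sigma|+2\le3K|\sigma|$, and $x\sigma,xg\sigma\subset\sigma'$ for some $x\in F$.

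(3) Otherwise this word contains every leaf word of length $2d$ up to inversion, so there are at most $2d$ of them. By the Morse--Hedlund theorem the leaves are periodic, contrary to (1).
\end{proof}

For train track terminology we refer to \cite{BH92,Ka19}. The following facts come from \cite[Theorems 1.7 and 4.1]{BH92} and \cite{BFH97}; see also \cite[Section 4]{Ka19}.

\begin{prop}\label{prop:tt}
Let $\phi\in\Out(F)$ be fully irreducible.
\begin{enumerate}
\item There is a train track representative $f:\Gamma\to\Gamma$ of $\phi$ with at most $3N-3$ edges, primitive transition matrix, and connected Whitehead graphs at all vertices.
\item The lines whose finite subpaths all project into paths $f^j(e)$, with $e$ an edge, form a $\phi$-invariant lamination $\Lambda_\phi$, the \emph{attracting lamination}. The paths $f^j(e)$ lift to leaf segments, and each lift of $f$ permutes the leaves, mapping them without cancellation.
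\item If $\phi$ is not atoroidal, that is, has a nontrivial periodic conjugacy class, then it is induced by a pseudo-Anosov homeomorphism of a compact surface with one boundary component. In this case $\Lambda_\phi$ is the lift of the attracting geodesic lamination, and the periodic classes are the powers of the boundary curve. In particular, all periodic classes are even.
\end{enumerate}
\end{prop}

A \emph{straight-line program} is an acyclic list of rules $X\to YZ$ and $X\to a$, one for each nonterminal $X$, where $a$ denotes a letter. Each nonterminal produces one word, and the size of the program is the number of rules. A word given in this way is called \emph{compressed}. We use the following standard results, due to Plandowski, Hagenah, Lohrey, and Karpinski, Rytter and Shinohara; see \cite[Sections 2 and 3]{Sch} and \cite{KRS}.

\begin{prop}\label{prop:slp}
The following operations on compressed words take polynomial time, the alphabet being part of the input: computing lengths and letter counts; forming products, inverses, subwords and free reductions; testing equality; finding the longest common prefix of two words; and finding the first occurrence, if any, of one word in another.
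\end{prop}

Homomorphisms of free groups or free monoids with compressed images are composed by stacking programs. Once programs for inverse words are included, sizes add. So a $j$-th power has programs of size linear in $j$.

\section{Chains of leaves and full irreducibility}\label{sec:chain}

\begin{defn}[Closed chains]
A \emph{closed chain} in $\Lambda$ with \emph{holonomy} $c\in F$ is a sequence of leaves $\ell_0,\dots,\ell_q$ such that $\ell_q=c\ell_0$ and any two consecutive leaves have a common endpoint.
\end{defn}

\begin{thm}\label{thm:crit}
Let $\Psi\in\Aut(F)$ represent $\psi\in\Out(F)$. Let $\Lambda$ be a minimal spanning lamination which satisfies $\Psi(\Lambda)=\Lambda$ and attracts some $g\in F$ under $\Psi$. If all closed chains in $\Lambda$ have even holonomy, then $\psi$ is fully irreducible.
\end{thm}

\begin{proof}
Suppose not. After passing to a power, $\psi$ fixes the conjugacy class of a nontrivial proper free factor. There is then a relative train track representative $f:G\to G$, without vertices of degree one, in which a filtration element realizes this factor (\cite[Lemma 2.6.7]{BFH00}, \cite[Theorem 2.19]{FH11}). Let $H$ be the top stratum, and let $G'$ consist of the lower strata and all the vertices. Thus $G'$ contains a circuit. We realize leaves in $\widetilde G$, and write $f_\#$ for $f$ followed by tightening.

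Some leaf crosses an edge of $H$. Otherwise each return group would lie in a proper free factor given by a component of $G'$, and $\Lambda$ would not be spanning. By minimality, the subpaths of leaves that project into $G'$ have bounded length.

By Lemma~\ref{lem:lam}(1), the circuits representing $\Psi^j(g)$ have lengths tending to infinity. Each is a concatenation of a bounded number of subpaths of paths $f^j_\#(e)$. Hence these paths contain arbitrarily long leaf segments, and so, by minimality, every leaf segment occurs in one of them. It follows that $H$ is exponentially growing, since otherwise each $f_\#^j(e)$ crosses $H$ at most once. It also follows that the leaves have no illegal turns in $H$. By \cite[Lemma 5.8]{BH92}, the image of a leaf under $f^j_\#$ is obtained by applying $f^j_\#$ separately to its edges in $H$ and to its maximal subpaths in $G'$, with no further cancellation.

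Define a finite graph $\widehat G$ with a map to $G$ as follows. Start with the disjoint union of the closed edges of $H$. Consider each path $\bar e\alpha e'$ taken by a leaf, where $e,e'$ are oriented edges of $H$ and $\alpha$ is a possibly trivial path in $G'$. Join the initial points of $e$ and $e'$ by a \emph{connecting edge}, mapped to $\alpha$. Leaves lift to $\widehat G$, and each edge of $H$ has only one lift. So the return group of such an edge lies in the image of $\pi_1(\widehat G)$, and $H_1(\widehat G;\Zt)\to H_1(G;\Zt)$ is onto. A cycle mapping to the class of an embedded circuit in $G'$ contains no edge of $H$. Therefore some loop of connecting edges represents an element $c\in F$ which is not even.

Lift this loop to $\widetilde G$. We obtain oriented edges $e_0,\dots,e_q=ce_0$ over $H$, with initial vertices $x_0,\dots,x_q$, and leaves $\ell_1,\dots,\ell_q$. Here $\ell_i$ contains $\bar e_{i-1}[x_{i-1},x_i]e_i$, and $[x_{i-1},x_i]$ lies over $G'$. Put $\ell_0=c^{-1}\ell_q$, and let $\tilde f$ be the lift of $f$ corresponding to $\Psi$. The leaves $\Psi^j(\ell_i)$ and $\Psi^j(\ell_{i+1})$ share the path $\tilde f^j_\#(e_i)$. It starts at $\tilde f^j(x_i)$, and its length tends to infinity with $j$. The distances between $\tilde f^j(x_{i-1})$ and $\tilde f^j(x_i)$ stay bounded, since these points bound a subpath of a leaf over $G'$.

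Translate the $j$-th configuration so that $\tilde f^j(x_0)$ lies in a fixed finite set. Along a subsequence, all the translated points $\tilde f^j(x_i)$ are constant and the translated leaves converge. The element taking the first point to the last is then a constant $c'$, conjugate to $\Psi^j(c)$. Consecutive limit leaves share a ray, so they form a closed chain with holonomy $c'$. But $c'$ is not even, a contradiction.
\end{proof}

\section{Leaves in the Cayley tree}\label{sec:unif}

\begin{conv}\label{conv:Phi}
In this section $\phi$ is fully irreducible, $\Lambda=\Lambda_\phi$, the automorphism $\Phi$ represents $\phi^{27N^2}$, and $M\ge|\Phi|_A$. We put $\cA=A\cup\{a_ia_j:i\ne j\}$.
\end{conv}

\begin{thm}\label{thm:unif}
There is an absolute integer $\kappa\ge1$ such that the following hold with $E=M^\kappa$.
\begin{enumerate}
\item The lamination $\Lambda$ is $E$-recurrent in $T$.
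\item If $v$ is a leaf word with $|v|\ge E$, then $|\Phi^k(v)|\ge 2^k|v|/E-2NM^k$ for all $k\ge1$.
\item There is $a\in\cA$ such that, whenever $2^k\ge E$, the reduced word $\Phi^k(a)$ contains a leaf word of length at least $2^k/E$.
\end{enumerate}
\end{thm}

Since $|\cdot|_A$ is submultiplicative, part (1) implies Theorem~\ref{thm:B}.

Let $f_0:\Gamma\to\Gamma$ be a representative of $\phi$ as in Proposition~\ref{prop:tt}, with $m\le3N$ edges. The $m^2$-th power of its transition matrix is positive, by Wielandt's bound. The sets $\mathcal T_j$ of turns crossed by the paths $f_0^j(e)$ increase with $j$ and satisfy $\mathcal T_{j+1}=\mathcal T_1\cup Df_0(\mathcal T_j)$. So they are constant for $j\ge2m^2$. Put $f=f_0^{27N^2}$. It follows that each $f(e)$ contains, up to inversion, every path of at most two edges taken by a leaf.

Let $S=\widetilde\Gamma$, and denote also by $f$ the lift corresponding to $\Phi$. The Perron--Frobenius eigenvalue $\lambda$ of $f$ satisfies $2\le N\le m\le\lambda\le M$. The last inequality holds because a legal circuit grows at rate $\lambda$. The Perron--Frobenius lengths of two edges have ratio at most $\lambda$. So for each leaf segment $\sigma$ in $S$,
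\begin{equation}\label{eq:grow}
\lambda^{j-1}|\sigma|\le|f^j(\sigma)|\le\lambda^{j+1}|\sigma| .
\end{equation}
We will use the constants
\[
K=\lceil2\lambda^4\rceil,\quad L=\lceil3\lambda^3\rceil,\quad V=3NL,\quad L_1=3K^2(2V+1)+3V+1,\quad L_2=3L_1 .
\]
Each is bounded by an absolute power of $\lambda$.

\begin{lem}\label{lem:S}
The following hold.
\begin{enumerate}
\item The lamination $\Lambda$ is $K$-recurrent in $S$.
\item Every return group of $\Lambda$, in any tree, equals $F$.
\item If a line in $S$ contains a leaf segment of length $L$, then its image under $\Phi^j$, $j\ge0$, contains a leaf segment of length at least $\lambda^j$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Given a leaf segment of length $t$, choose $j$ with $t\le\lambda^{j-1}\le\lambda t$. By \eqref{eq:grow}, the segment lies in the $f^j$-image of a leaf segment of length $2$. So it has a translate in $f^{j+1}(e)$ for every edge $e$. Every leaf is a concatenation of such paths, and each has length at most $\lambda^{j+2}\le\lambda^4t$.

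(2) It suffices to treat a leaf segment $\sigma$ in $S$. Choose $j$ so that, for each edge $e$ of $S$, the path $f^j(e)$ contains a translate $x\sigma$. The coset $\xi(e)=x\Ret(\sigma)$ depends only on $e$, and it is the same for two adjacent edges of a leaf. As the Whitehead graphs are connected, $\xi$ is constant. But $\xi(ge)=\Phi^j(g)\xi(e)$ for all $g\in F$, so $\Ret(\sigma)=F$.

(3) The image of the segment has length at least $3\lambda^{j+2}$. By Lemma~\ref{lem:bc}, at most $m\lambda^{j+1}\le\lambda^{j+2}$ edges are lost at each end.
\end{proof}

We next position $S$ relative to $T$. The choice is in the spirit of the projections to folding lines used in \cite{AK,BF14}.

\begin{lem}\label{lem:norm}
After precomposing the action of $F$ on $S$ with a power of $\Phi$, there are $a\in\cA$ and an equivariant map $h:T\to S$ with the following properties.
\begin{enumerate}
\item The map $h$ sends each edge to a segment containing no leaf segment of length $L$. The images of the edges at a vertex do not all start with the same edge.
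\item For $k\ge1$, the axis of $\Phi^k(a)$ in $S$ contains a leaf segment of length at least $\lambda^{k-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I$ be the set of $i\in\mathbb Z$ such that, for some $a\in\cA$, the axis of $\Phi^i(a)$ in $S$ contains a leaf segment of length $L$. The class of $a_1$ is not periodic, by Proposition~\ref{prop:tt}(3). So its forward iterates are circuits of unbounded length, each made of boundedly many leaf segments, and $I\neq\varnothing$. By Lemmas~\ref{lem:S}(3) and~\ref{lem:lam}(1), the set $I$ is bounded below. Changing the action by a power of $\Phi$ affects neither $\Lambda$ nor the equivariance of $f$, so we may assume $\min I=1$. Lemma~\ref{lem:S}(3) now gives (2).

Let $h(1)$ be a vertex $o$ minimizing $\sum_i d(o,a_io)$, and extend $h$ equivariantly and linearly. Let $w_i$ be the reduced loop in $\Gamma$ given by $[o,a_io]$. At most $N$ of the $2N$ paths $w_i^{\pm1}$ start with any given edge $e$, as otherwise moving $o$ across $e$ would decrease the sum. If both $w_i$ and $w_i^{-1}$ start with $e$, there is therefore $j$ such that neither $w_j$ nor $w_j^{-1}$ does. Then $w_iw_j$ is cyclically reduced. So each $[o,a_io]$ lies in the axis of an element of $\cA$. Since $0\notin I$, we get (1).
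\end{proof}

We have no bound on the Lipschitz constant of $h$, and so none on its cancellation constant. The next proposition shows that $h$ nevertheless cancels no long leaf segment. We regard $T$ as subdivided so that $h$ sends edges to edges, but distances in $T$ always refer to the original edges.

\begin{prop}\label{prop:back}
Let $p,q$ and $x\in[p,q]$ be vertices of the subdivided tree, and let $y$ be the projection of $h(x)$ to $[h(p),h(q)]$. Then $[h(x),y]$ contains no leaf segment of length $L_1$.
\end{prop}

\begin{proof}
Let $Z_0$ be the subdivided rose. If it has at most $V$ edges, Lemma~\ref{lem:bc} suffices. Otherwise we perform Stallings folds $Z_0\to Z_1\to\dots\to Z_t$ of the map $Z_0\to\Gamma$, stopping when $Z_t$ has exactly $V$ edges. This is possible because each fold removes one edge, and a fold is available as long as there are more than $m$ edges. Let $h_i:\widetilde Z_i\to S$ be the induced map. Let $p_i,q_i,x_i$ be the images of $p,q,x$ in $\widetilde Z_i$, and let $y_i$ be their median.

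We choose the folds so that
\begin{equation}\label{eq:inv}
h_i\text{ is injective on }[x_i,y_i]\text{ with its last edge removed.}
\end{equation}
This is trivial for $i=0$, since $x_0=y_0$. Assume it for $i$. If $h_i$ is injective on all of $[x_i,y_i]$, perform any fold. If not, the last two edges of $[x_i,y_i]$ have the same image, and we fold those. In both cases $h_{i+1}$ is injective on the geodesic from $x_{i+1}$ to the image of $y_i$. That image is within $1$ of $y_{i+1}$ by Lemma~\ref{lem:bc}, which gives \eqref{eq:inv} for $i+1$.

Suppose that $[h(x),y]$ contains a leaf segment of length $L_1$. By Lemma~\ref{lem:bc}, the point $h_t(y_t)$ is within $V$ of $y$. So by \eqref{eq:inv} there is a segment $\beta\subset\widetilde Z_t$ of length $L_1-V-1$ which $h_t$ maps isometrically onto a leaf segment.

Every vertex of $Z_0$ has two directions with different images in $\Gamma$. The same is then true in $Z_t$, so $Z_t$ has no vertex of degree one. Its branch points and the image of the base vertex cut it into fewer than $3N$ arcs. One of them, $\alpha$, has length at least $L$. The petals of the rose map to reduced based loops which cover $Z_t$, so one of these loops runs through all of $\alpha$. By Lemma~\ref{lem:norm}(1), the segment $\beta$ contains no lift of $\alpha$. Hence, after $V$ edges are removed at each end, $\beta$ lies in one component $Y$ of the complement in $\widetilde Z_t$ of the open lifts of $\alpha$. The stabilizer of $Y$ is a proper subgroup of $F$, since $F$ acts minimally on $\widetilde Z_t$.

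Thus $h_t(Y)$ contains a leaf segment $\sigma'$ of length $3K^2(2V+1)$. Choose $\sigma\subset\sigma'$ of length $2V+1$. By Lemmas~\ref{lem:lam}(2) and~\ref{lem:S}(2), there is $g$ with $g\sigma\subset\sigma'$ and $g^{-1}Y\ne Y$. Let $b$ be a point on the bridge between these two disjoint subtrees. Each point of $\sigma$ has a preimage in $Y$ and a preimage in $g^{-1}Y$, and $b$ lies between them. By Lemma~\ref{lem:bc}, each point of $\sigma$ is within $V$ of $h_t(b)$. This contradicts $|\sigma|=2V+1$.
\end{proof}

Call a leaf segment of length $L_2$ in $S$ a \emph{piece}.

\begin{lem}\label{lem:P}
There are a number $B\le M^{O(1)}$, with absolute exponent, and an equivariant map $P$ from pieces to the original vertices of $T$, with the following properties.
\begin{enumerate}
\item A line containing $\sigma$ in $S$ passes through $P(\sigma)$ in $T$. Pieces with disjoint interiors on a line give distinct vertices, in the same order.
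\item If $\sigma,\sigma'$ are adjacent pieces on a leaf, then $d(P(\sigma),P(\sigma'))\le B$.
\end{enumerate}
\end{lem}

\begin{proof}
Given a piece $\sigma$, let $S^-,S^+$ be the subtrees of points of $S$ which project to its two endpoints. Let $T^\pm$ be the convex hull of $h^{-1}(S^\pm)$. By Proposition~\ref{prop:back}, the set $h(T^-)$ projects into the first third of $\sigma$, and $h(T^+)$ into the last third. So $T^-$ and $T^+$ are disjoint, and the image of the bridge between them covers the middle third of $\sigma$. By Lemma~\ref{lem:norm}(1), this bridge does not lie in one original edge. Let $P(\sigma)$ be an original vertex in its interior. The choice can be made equivariantly, as $F$ acts freely on pieces.

A line containing $\sigma$ has a ray in $T^-$ and a ray in $T^+$, so it contains the bridge. The point $h(P(\sigma))$ projects to the interior of $\sigma$, and likewise for every piece. So for a later piece $\sigma'$ on the line we have $h(P(\sigma'))\in S^+$, and $P(\sigma')\in T^+$. This proves (1).

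For (2), take an absolute constant $j$ with $\lambda^{j-1}\ge2KL_2$. By Lemmas~\ref{lem:norm}(2) and~\ref{lem:S}(1), the segment $\sigma\sigma'$ lies on the axis of a conjugate $g$ of $\Phi^j(a)^{\pm1}$ which translates from $\sigma$ towards $\sigma'$. Then $\sigma'$ lies between $\sigma$ and $g^{2L_2}\sigma$. By (1), applied to this axis,
\[
d(P(\sigma),P(\sigma'))\le2L_2\|g\|\le4L_2M^j=:B.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
We show that any $E\ge32KBL_2$ works. Cut a leaf in $S$ into consecutive pieces $\sigma_i$, $i\in\mathbb Z$. The vertices $P_i=P(\sigma_i)$ lie in order along the same leaf in $T$, with gaps between $1$ and $B$.

(1) A leaf segment of length $t$ in $T$ lies in some $[P_i,P_{i+t}]$, and $\sigma_i\cdots\sigma_{i+t}$ has length at most $2tL_2$. Any leaf segment $w$ in $T$ of length at least $4KBt$ contains the vertices of $2Kt+2$ consecutive pieces. The union of the middle $2Kt$ pieces contains a translate $g(\sigma_i\cdots\sigma_{i+t})$. By Lemma~\ref{lem:P}(1), we have $g[P_i,P_{i+t}]\subset w$. So $\Lambda$ is $4KB$-recurrent in $T$.

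(2) Let $[x,y]$ be a leaf segment labelled $v$, and put $r=\lfloor|v|/(8B)\rfloor\ge K$. We may assume that $[x,y]$ contains $P_0,\dots,P_{5r+1}$. Divide $\sigma_1\cdots\sigma_{5r}$ into five equal parts. The first, third and fifth each contain a translate of $\sigma_0$. Two of these translates, say $\sigma$ and $g\sigma$, have the same orientation along the leaf. The segment $J$ between their initial points is a fundamental domain for the axis of $g$, and $|J|\ge rL_2$.

In the same way, the leaf segment $f^k(J)$ is a fundamental domain for the axis of $\Phi^k(g)$. By \eqref{eq:grow} it contains $2^{k-1}r$ pieces with disjoint interiors. So $\|\Phi^k(g)\|\ge2^{k-1}r$ by Lemma~\ref{lem:P}(1). The vertices $P(\sigma)$ and $gP(\sigma)$ lie in $[x,y]$. Their images under $\Phi^k$ are at least $\|\Phi^k(g)\|$ apart, and are within $NM^k$ of $[\Phi^k(x),\Phi^k(y)]$ by Lemma~\ref{lem:bc}. Hence
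\[
|\Phi^k(v)|\ge2^{k-1}r-2NM^k\ge 2^k|v|/(32B)-2NM^k .
\]

(3) By Lemmas~\ref{lem:norm}(2) and~\ref{lem:P}(1), the axis of $\Phi^k(a)$ in $T$ contains a leaf segment of length $t\ge2^{k-1}/L_2-2\ge2^k/(4L_2)$. Its label is a subword of a power of the cyclic reduction $w$ of $\Phi^k(a)$. If it is a subword of $w^2$, then at least half of it is a subword of $w$. If not, then $w$ is itself a leaf word, and $|w|>t/(8KB)$ by Lemma~\ref{lem:lam}(3).
\end{proof}

\section{Return substitutions and the graph of forks}\label{sec:sub}

In this section $\Psi\in\Aut(F)$ is arbitrary.

Let $u=u_-u_+$ be a reduced word with $|u_-|=|u_+|=s\ge1$, and put $U=[u_-^{-1},u_+]\subset T$. A \emph{mark} in a reduced word, or on an oriented line in $T$, is the midpoint of an occurrence of $u^{\pm1}$. Its \emph{sign} is the exponent. Thus the marks on a line $\ell$ are the vertices $g$ with $gU\subset\ell$.

A \emph{return word} is a reduced word $b$ which begins and ends with $u^{\pm1}$ and has exactly two marks. It has an initial and a final sign. We write $\rho(b)$ for the subword between its marks. A sequence of return words is \emph{admissible} if the final sign of each is the initial sign of the next. Overlapping consecutive terms in $2s$ letters then gives a reduced word with no additional marks, and we call the sequence its \emph{code}. In the same way, the consecutive marks of any reduced word or oriented line determine a code. We extend $\rho$ multiplicatively. No cancellation occurs in $\rho(v)$ when $v$ is admissible, and $v$ is determined by $\rho(v)$ and its two signs.

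\begin{defn}[Return substitution]\label{defn:sub}
Let $\cB$ be a finite set of return words, closed under inversion, which we regard as an alphabet. A \emph{type} is a pair $(v,v')$ of admissible words of length $4$ over $\cB$ with the same initial sign and different first letters.

A \emph{return substitution} for $\Psi$ consists of $u$, $\cB$, a sign $\epsilon$, and an admissible word $\theta(b)$ over $\cB$ for each $b\in\cB$, such that the following hold.
\begin{enumerate}
\item[(R1)] We have $\rho\theta(b)=\Psi\rho(b)$, and the two signs of $\theta(b)$ are $\epsilon$ times those of $b$.
\item[(R2)] Each $\theta(b)$ contains every letter of $\cB$ or its inverse.
\item[(R3)] The first letter of $\theta(b)$ depends only on the initial sign of $b$.
\item[(R4)] The set $\rho(\cB)$ spans $H_1(F;\Zt)$.
\item[(R5)] For each type $(v,v')$ we have $\theta(v)=zv_1y$ and $\theta(v')=zv_1'y'$, where $(v_1,v_1')$ is a type and $y,y'$ are nonempty.
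\end{enumerate}
In (R5) we put $D(v,v')=(v_1,v_1')$. The word $z$ is nonempty by (R3).
\end{defn}

Fix a return substitution. By (R1), the substitution $\theta$ preserves admissibility and commutes with inversion. If a line $\ell$ has a bi-infinite code over $\cB$, then the code of $\Psi(\ell)$ is its image under $\theta$, and a mark $g$ of $\ell$ corresponds to the mark $\Psi(g)$. By (R2) and (R4), each $\theta(b)$ has at least two letters. Let $\Lambda_\theta$ be the set of lines with a bi-infinite code all of whose finite subwords occur in the words $\theta^j(b)$.

\begin{lem}\label{lem:theta}
The set $\Lambda_\theta$ is a minimal spanning lamination with $\Psi(\Lambda_\theta)=\Lambda_\theta$, and it attracts some element under $\Psi$.
\end{lem}

\begin{proof}
The set is closed and $F$-invariant. By compactness it is nonempty, and the code of every leaf is, up to a shift, the image under $\theta$ of the code of a leaf. So $\Psi(\Lambda_\theta)=\Lambda_\theta$. By (R2), the code of every leaf contains each $\theta^j(b)$ or its inverse. This gives minimality.

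By (R3), the two letters adjacent to the mark $1$ of $\Psi(\ell)$ are the same for all leaves $\ell\supset U$. Hence the leaves $\Psi^j(\ell)$ with $\ell\supset U$ share a segment $U_j$ with $|U_j|\to\infty$. For $b\in\cB$, some leaf contains $U$ and $\rho(b)U$. Its image under $\Psi^j$ contains $U_j$ and $\Psi^j(\rho(b))U_j$. So $\Ret(U_j)$ maps onto $H_1(F;\Zt)$ by (R4). Every leaf segment has a translate in some $U_j$, and therefore $\Lambda_\theta$ is spanning.

Two marks of the same sign on a leaf bound a word $v$ such that $vv$ is admissible. The words $\Psi^j\rho(v)=\rho\theta^j(v)$ are cyclically reduced leaf words whose lengths tend to infinity. So $\Lambda_\theta$ attracts $\rho(v)$.
\end{proof}

The next graph takes over the role played in \cite{Ka19} by the graph of periodic Nielsen paths.

\begin{defn}[Graph of forks]
Let $\tau=(v,v')$ be a $D$-periodic type, of period $q(\tau)$. Let $z_\tau$ be the longest common prefix of $\theta^{q(\tau)}(v)$ and $\theta^{q(\tau)}(v')$, and put
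\[
\Psi_\tau=i_{\rho(z_\tau)}^{-1}\Psi^{q(\tau)} .
\]
The \emph{graph of forks} $\cW$ has the $D$-periodic types as vertices. It has an edge from $\tau$ to $\tau'$ labelled $g$ whenever $g$ is a product of at most seven elements of $\rho(\cB)$ and
\begin{equation}\label{eq:edge}
\Psi_\tau^{q(\tau')}=i_g\,\Psi_{\tau'}^{q(\tau)}\,i_g^{-1}.
\end{equation}
The inverse edge is labelled $g^{-1}$, and the label of a path is the product of its edge labels.
\end{defn}

\begin{prop}\label{prop:W}
The label of each closed path in $\cW$ has a $\Psi$-periodic conjugacy class. Every nontrivial holonomy of a closed chain in $\Lambda_\theta$ is conjugate to the label of a closed path in $\cW$.
\end{prop}

\begin{proof}
Consider a closed path at $\tau$ with label $c$. Let $Q$ be divisible by all products of two periods. Raising the equations \eqref{eq:edge} to suitable powers and combining them, we find that $\Psi_\tau^{Q/q(\tau)}$ commutes with $i_c$. So it fixes $c$, which proves the first claim.

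A \emph{fork} is an ordered pair of distinct leaves with a common endpoint, both oriented away from it. Its \emph{base} is the last mark $g$ such that $gU$ lies on both leaves. The two codes agree before the base. The next four letters of each form a type, the \emph{type of the fork}. On each leaf, the stretch covered by these four letters is the \emph{window} of the fork. If a fork has type $\tau$ and base $g$, then its image under $\Psi$ has type $D(\tau)$ and base $\Psi(g)\rho(z)$, with $z$ as in (R5).

Since $\Psi$ permutes the forks, the type of a fork lies in the image of every $D^j$, and so is periodic. The map $D$ is bijective on periodic types. Hence the type of a fork determines the type of its preimage under $\Psi^j$. Since $z,y,y'$ in (R5) are nonempty, the latter type determines at least $j$ letters on each side of the base, on both leaves of the original fork. Thus a fork is determined by its type and its base.

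In particular, a fork of type $\tau$ and base $1$ is fixed by $\Psi_\tau$. The corresponding map on marks is $x\mapsto\rho(z_\tau)^{-1}\Psi^{q(\tau)}(x)$. It moves both ends of each window strictly outwards.

Now take a closed chain with holonomy $c\ne1$. Leaves have trivial stabilizers, so after deleting repetitions we obtain forks $(\ell_i,\ell_{i+1})$, $i\in\mathbb Z$, with $\ell_{i+n}=c\ell_i$ for some $n\ge1$. Let $\tau_i$ and $g_i$ be their types and bases. Put $q_i=q(\tau_i)$ and $\Psi_i=i_{g_i}\Psi_{\tau_i}i_{g_i}^{-1}$. The automorphisms $\Psi_{i-1}^{q_i}$ and $\Psi_i^{q_{i-1}}$ lie in one outer class and both fix $\ell_i$, so they are equal.

Write this automorphism as $i_\delta\Psi^r$, with $r=q_{i-1}q_i$. The map $x\mapsto\delta\Psi^r(x)$ preserves the order of the marks on $\ell_i$, and does not decrease the number of letters between two marks. It moves the ends of both windows on $\ell_i$ strictly outwards. So these windows overlap, as otherwise the gap between them would shrink. Hence $g_{i-1}$ and $g_i$ are at most seven letters apart, and $\cW$ has an edge from $\tau_{i-1}$ to $\tau_i$ labelled $g_{i-1}^{-1}g_i$. For $1\le i\le n$ these edges form a closed path with label $g_0^{-1}cg_0$.
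\end{proof}

\begin{cor}\label{cor:test}
Suppose that $\Psi$ has a return substitution. Then its outer class is fully irreducible if and only if all closed paths in $\cW$ have even labels.
\end{cor}

\begin{proof}
The condition is necessary by Propositions~\ref{prop:W} and~\ref{prop:tt}(3). It is sufficient by Proposition~\ref{prop:W}, Lemma~\ref{lem:theta} and Theorem~\ref{thm:crit}.
\end{proof}

\section{Finding a return substitution}\label{sec:find}

\begin{conv}\label{conv:par}
Let $\phi\in\Out(F)$, and let $\Phi$ represent $\phi^{27N^2}$. Let $M$ be the least power of $2$ with $M\ge\max\{2,|\Phi|_A\}$, and put $E=M^\kappa$. Let $k$ be least with $2^k\ge100E^3$, and put $C=NM^k$. Let $s_0$ be the least power of $2$ with $s_0\ge2C+2E$.

A \emph{candidate} is a pair $(w,s)$, where $w$ is a reduced word of length $4E^3s_0$ and $s$ is a power of $2$ in $[s_0,Es_0]$. It determines the following data.
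\begin{itemize}
\item The word $u=u_-u_+$ is the prefix of $w$ of length $2s$.
\item The set $\cB$ consists of the return words occurring in $w$ or $w^{-1}$.
\item If the reduced word $\Phi^k(u_+)$ has a second mark, then $\gamma$ is the prefix ending at that mark, $\epsilon$ is the sign of the mark, and $\Psi=i_\gamma^{-1}\Phi^k$.
\end{itemize}
The candidate is \emph{good} if this second mark exists and $u,\cB,\epsilon$ are part of a return substitution for $\Psi$.
\end{conv}

\begin{prop}\label{prop:good}
Let $\phi$ be fully irreducible, and let $w$ be a leaf word of $\Lambda_\phi$ of length $4E^3s_0$. Then there is a good candidate $(w,s)$ for which distinct marks in any reduced word are more than $s/2$ apart.
\end{prop}

\begin{proof}
\emph{The choice of $s$.} Suppose that, for each of $s=s_0,2s_0,\dots,Es_0$, the prefix of $w$ of length $2s$ has least period at most $s/2$. By the Fine--Wilf theorem, each of these least periods divides the next, and so they are all equal. This contradicts Lemma~\ref{lem:lam}(3). We may therefore choose $s$ so that $u$ has no period at most $s/2$. Occurrences of $u$ and $u^{-1}$ cannot overlap, since no nonempty reduced word is its own inverse. So marks are more than $s/2$ apart.

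By $E$-recurrence, a return word $b$ which is a leaf word satisfies
\begin{equation}\label{eq:b}
|b|\le2Es+2\le3Es,\qquad E\le s/2<|\rho(b)|\le2Es .
\end{equation}
As $|w|\ge3E^2s$, the set $\cB$ consists of all such return words. So $\rho(\cB)$ generates $\Ret(U)=F$, and (R4) holds.

\emph{The action on marks.} Theorem~\ref{thm:unif}(2) gives $|\Phi^k(u_\pm)|\ge99E^2s$. Let $J$ be the segment $[\Phi^k(u_-^{-1}),\Phi^k(u_+)]$ with $C$ edges removed at each end. By Lemma~\ref{lem:bc}, it passes within $C$ of $1$. By the same lemma, for every line $\ell\supset U$ the line $\Phi^k(\ell)$ contains $J$, with the corresponding orientation. In particular $J$ is a leaf segment. By recurrence, $\Phi^k(u_+)$ has a second mark, and
\[
3s/2<|\gamma|\le C+4Es\le5Es .
\]
Since $C\le s/2$, we have $\gamma U\subset J$. Moreover, $J$ extends at least $3Es$ beyond $\gamma$ on both sides.

Now $\Psi(\ell)=\gamma^{-1}\Phi^k(\ell)$. So a mark $g$ on an oriented line $\ell$ gives a mark $\Psi(g)$ on $\Psi(\ell)$, with the sign multiplied by $\epsilon$. The vertex $\Psi(x)$ is at distance $|\gamma|$ from $\gamma^{-1}\Phi^k(x)$. Hence, for vertices or ends $p,q$ and a vertex $x\in[p,q]$,
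\begin{equation}\label{eq:bcPsi}
d\bigl(\Psi(x),[\Psi(p),\Psi(q)]\bigr)\le C+2|\gamma|\le11Es .
\end{equation}
By Theorem~\ref{thm:unif}(2) and \eqref{eq:b}, for each $b\in\cB$,
\begin{equation}\label{eq:long}
|\Psi\rho(b)|\ge50E^2s-2C-2|\gamma|\ge39E^2s .
\end{equation}

\emph{Conditions (R1)--(R3).} Given $b\in\cB$, take an oriented leaf $\ell$ which reads $b$ with its marks at $1$ and $\rho(b)$. The leaf $\Psi(\ell)$ has marks at $1$ and $\Psi\rho(b)$. They occur in this order, by \eqref{eq:long} and by \eqref{eq:bcPsi} applied to the forward ray of $\ell$ from $1$. Let $\theta(b)$ be the code between them. Then (R1) holds, and (R2) follows from \eqref{eq:b}, \eqref{eq:long} and recurrence. The first letter of $\theta(b)$ is read inside $\gamma^{-1}J$, in a direction determined by the initial sign of $b$. This gives (R3).

\emph{Condition (R5).} Let $(v,v')$ be a type, with $v=b_0b_1b_2b_3$. The longest common prefix of $\rho(v)$ and $\rho(v')$ is shorter than $|\rho(b_0)|+s$, since otherwise $v'$ would also start with $b_0$. By \eqref{eq:b}, the vertex $g=\rho(b_0b_1b_2)$ therefore lies on $[\rho(v),\rho(v')]$. Let $z$ be the longest common prefix of $\theta(v)$ and $\theta(v')$. By \eqref{eq:bcPsi},
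\[
|\rho(z)|\le d\bigl(1,[\Psi\rho(v),\Psi\rho(v')]\bigr)\le|\Psi(g)|+11Es .
\]
On the other hand, $|\rho\theta(v)|\ge|\Psi(g)|+39E^2s$ by \eqref{eq:long}. The difference exceeds $8Es$. So by \eqref{eq:b}, more than four letters follow $z$ in $\theta(v)$. The same holds for $\theta(v')$ by symmetry.
\end{proof}

It remains to handle codes in compressed form.

\begin{lem}\label{lem:code}
There is a polynomial time algorithm which takes compressed reduced words $u,w$ with $|u|=2s$, and does one of the following. Either it finds two marks of $w$ at distance at most $s/2$, or it lists the return words occurring in $w$, in compressed form, and gives a straight-line program for the code of $w$.
\end{lem}

\begin{proof}
We may assume that every nonterminal of the program for $w$ is used. Working upwards, we compute for each nonterminal its first and last marks, if any, and a program for the code between them. For a rule $X\to YZ$, the marks of $X$ are those of $Y$, then those whose occurrence of $u^{\pm1}$ crosses the cut, then those of $Z$. The crossing marks lie at distance less than $s$ from the cut. We look for up to five of them by pattern matching. If there are five, two are at distance at most $s/2$, and we stop.

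Otherwise the code of $X$ consists of the code of $Y$, at most five further letters, and the code of $Z$. These letters are subwords of $X$ at known positions. We have added a bounded number of rules and letters for each rule of $w$. At the end we identify equal letters by Proposition~\ref{prop:slp}.
\end{proof}

\section{Full irreducibility testing}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
An input as in (1) is converted to one as in (3) by stacking programs. An input as in (2) is converted by choosing a maximal tree and reading off the images of a basis. So assume that we are in setting (3).

\emph{Step 1.} Form programs for a representative $\Phi$ of $\phi^{27N^2}$, and compute the parameters of Convention~\ref{conv:par}. Let $r$ be least with $2^r\ge8E^4s_0$. We have $\log M=O(N^2n)$, so $k$, $r$, $\log E$ and $\log s_0$ are polynomially bounded.

\emph{Step 2.} For each $a\in\cA$, compute a program for the reduced word $\Phi^r(a)$. For each word $X$ of length at least $4E^3s_0$ produced by a nonterminal of one of these programs, list the prefixes of $X$ and $X^{-1}$ of length $4E^3s_0$.

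If $\phi$ is fully irreducible, the list contains a leaf word. Indeed, by Theorem~\ref{thm:unif}(3), some $\Phi^r(a)$ contains a leaf word of length $8E^3s_0$. Descend the derivation tree to the last rule $X\to YZ$ whose word contains this occurrence. At least half of the occurrence is a suffix of $Y$ or a prefix of $Z$.

\emph{Step 3.} Test each candidate $(w,s)$ with $w$ in the list, as follows. Compute $u,\cB,\gamma,\epsilon,\Psi$ by Proposition~\ref{prop:slp} and Lemma~\ref{lem:code}. Condition (R1) prescribes the word whose code must be $\theta(b)$. It is the reduced word $\Psi\rho(b)$, extended at each end by the appropriate half of $u^{\pm1}$. Check that this word is reduced and that it begins and ends with the prescribed copies of $u^{\pm1}$. Compute its code, and check that all the letters lie in $\cB$. Then check (R2)--(R5). The set $\cB$ has polynomial size and there are at most $|\cB|^8$ types, so this takes polynomial time.

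Discard the candidate if $\gamma$ does not exist, if a check fails, or if Lemma~\ref{lem:code} reports two close marks. Any candidate that remains is good. If none remains, then $\phi$ is not fully irreducible, by Step 2 and Proposition~\ref{prop:good}, and we stop.

\emph{Step 4.} Take a remaining candidate and construct $\cW$. It has at most $|\cB|^8$ vertices, and the periods $q(\tau)$ obey the same bound. So $z_\tau$ and both sides of \eqref{eq:edge} have programs of polynomial size. Each of the polynomially many possible edges is tested by Proposition~\ref{prop:slp}. Choose a maximal forest in $\cW$, and check whether the labels of the resulting basic loops are all even. Since $\Psi$ represents a positive power of $\phi$, Corollary~\ref{cor:test} shows that this happens exactly when $\phi$ is fully irreducible.

All powers above are formed by stacking programs, and the other operations on compressed words are nested only to bounded depth. So the total running time is $(N+n)^{O(1)}$.

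Finally, suppose that $\phi$ is fully irreducible, and let $g=\rho(v)$ be the attracted element from the proof of Lemma~\ref{lem:theta}. In a train track graph, the iterates of $g$ are concatenations of boundedly many leaf segments of $\Lambda_\phi$. By minimality of both laminations, $\Lambda_\theta=\Lambda_\phi$.

If some basic loop of $\cW$ has a nontrivial label, then $\phi$ is not atoroidal, by Proposition~\ref{prop:W}. Conversely, suppose that $\phi$ is not atoroidal. In the surface of Proposition~\ref{prop:tt}(3), the complementary region of the geodesic lamination containing the boundary is a crown. The sides of the crown lift to a closed chain whose holonomy is the boundary curve. By Proposition~\ref{prop:W}, some basic loop then has a nontrivial label. So atoroidality is decided by freely reducing these labels.

Let $\chi$ be the characteristic polynomial of the incidence matrix of $\theta$, with letters counted up to inversion. This matrix is positive, and its Perron--Frobenius eigenvalue is the exponential growth rate of $\|\Psi^j(g)\|=|\rho\theta^j(v)|$. By Lemma~\ref{lem:S}(3) and \eqref{eq:grow}, that rate is the $27N^2k$-th power of the stretch factor of $\phi$. So the stretch factor is the largest real root of $\chi(x^{27N^2k})$. This polynomial has polynomial degree and bit size. Factoring it \cite{LLL} and isolating its real roots gives the minimal polynomial in polynomial time.
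\end{proof}

\end{document}
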